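\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}

\title[Energy barrier for kinetically constrained spin models]{A short proof of the
energy barrier for general kinetically constrained spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.85\textwidth}
\small
\textbf{Abstract.}
Marêché proved that in a kinetically constrained model (KCM) on $\Z^d$ that is not
supercritical unrooted, $n$ simultaneous zeroes cannot penetrate further than $O(n2^n)$
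into a region filled with ones. We give a short proof of this theorem, with the optimal
bound $O(2^n)$. Once nearby zeroes are allowed to merge, a local modification of any
path saves one zero at the price of doubling the range of the interactions, and it only
remains to iterate.

\medskip

\textbf{2020 Mathematics subject classification}: Primary 60K35, Secondary 68Q42.

\textbf{Key words.} Kinetically constrained models, energy barrier, diamond lemma.
\end{minipage}
\end{center}

\section{Introduction}

This article is about the following game. Each site of the box $\{-N,\dots,N\}^d$ is in
state 0 or 1, and the remaining sites of $\Z^d$ are frozen in state 0. We are given an
\emph{update family} $\U$, that is, a finite nonempty collection of finite nonempty
subsets of $\Z^d\setminus\{0\}$, the \emph{update rules}. A move flips one site $s$ of
the box, and is permitted when $s+X$ is filled with zeroes for some $X\in\U$. The box
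starts full of ones and may never hold more than $n$ zeroes. For which $N$ can a zero be
brought to the origin?

For the East model, where $d=1$ and $\U=\{\{-1\}\}$, the answer is $N\le 2^n-2$. This
was shown by Chung, Diaconis and Graham \cite{CDG}, following Sollich and Evans
\cite{SE}. The same game had been solved in the theory of reversible computation, where
it is known as Bennett's pebble game (see Li, Tromp and Vitányi \cite{LTV}). For
$\U=\{\{-1\},\{1\}\}$, on the other hand, two zeroes can walk across a box of any size.

The question comes from kinetically constrained models (KCM), the models of glassy
dynamics in which these moves are performed at random; we refer to the book of Hartarsky
and Toninelli \cite{HT} for an overview. When the density $q$ of zeroes is small, the
number of zeroes needed to cross a region of ones acts as an energy barrier. Marêché
\cite{Mar} proved that this barrier is at least logarithmic for every update family
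outside the class called supercritical unrooted: the origin can only be reached if
$N=O(n2^n)$. From this, Marêché, Martinelli and Toninelli \cite{MaMT} deduced a lower
bound $\exp(\Omega(\log(1/q)^2))$ on the mean infection time of two-dimensional
supercritical rooted KCM, which matches the upper bound of Martinelli, Morris and
Toninelli \cite{MMT}.

The proof in \cite{Mar} is an induction on $n$ over nested boxes. Inside it, a second
induction along the path maintains four properties, which ensure that a buffer zone stays
free of zeroes and that some zeroes stay trapped behind it. The later versions of the
argument that we know of, such as the one outlined by Hartarsky and Marêché in section 2
of \cite{HM}, keep the buffer zone and the double induction.

We give a proof that needs neither, and that does not divide space into regions at all.
It yields $N=O(2^n)$ (theorem \ref{thm}), which is optimal; to our knowledge the factor
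$n$ had not been removed before for general update families. The idea is to let the range
of the interactions vary. We look only at the times when the path holds exactly $n$
zeroes, and bypass each of them by two steps of twice the range. After $n$ rounds no zero
is left, and the range has been multiplied by $2^n$.

Several ingredients have a history. From \cite{Mar} we take the coordinates given by $d$
stable directions, and the observation that moves within a group of zeroes preserve its
extremal coordinates. For the East model, the principle that a spare zero is worth a
doubling of the range is in \cite{LTV}, where the reachable configurations are
characterized by changing the order in which pebbles are removed; this is the earlier
argument closest to ours. Turning the peaks of a path into valleys is the classical
device behind Newman's diamond lemma \cite{New}, and our merging is reminiscent of the
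rectangles process of bootstrap percolation \cite{AL}. Other renormalizations of paths
have given logarithmic barriers for quantum codes (Bravyi and Haah \cite{BH}) and for the
triangular plaquette model (Bartholdi, Hartarsky and Mitrofanov \cite{BHM}). What we add
is a merging dynamics that simulates every update family concerned and whose peaks can
always be bypassed. No result of these articles is used in the proof.

Section \ref{sec_result} contains the definitions and the statement. Section
\ref{sec_dim1} shows the mechanism in dimension one, where no merging is needed. Section
\ref{sec_general}, which does not depend on it, is the complete proof in every dimension.

\section{Notations and result}\label{sec_result}

Let $d\ge1$, let $\U$ be an update family on $\Z^d$, let $\Lambda\subsetneq\Z^d$ and
write $\Lambda^c=\Z^d\setminus\Lambda$. A \emph{configuration} is an element $\eta$ of
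$\{0,1\}^\Lambda$, and $Z(\eta)=\{s\in\Lambda\,|\,\eta_s=0\}$ is its set of zeroes. The
configuration with no zero is denoted by $1_\Lambda$.

\begin{definition}
A \emph{legal move} from $\eta$ either does nothing, or flips a site $s\in\Lambda$ such
that $s+X\subset Z(\eta)\cup\Lambda^c$ for some $X\in\U$. For an integer $n\ge0$, we let
$V(n,\Lambda)$ be the set of configurations that can be reached from $1_\Lambda$ by
finitely many legal moves, visiting only configurations with at most $n$ zeroes (the last
one included).
\end{definition}

The next two notions come from \cite{BSU} and \cite{Mar} respectively.

\begin{definition}
A unit vector $u\in\R^d$ is a \emph{stable direction} if every $X\in\U$ has an element
$x$ with $\langle x,u\rangle\ge0$. The family $\U$ is \emph{supercritical unrooted} if
its stable directions all lie in one linear hyperplane, that is, if they do not span
$\R^d$.
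\end{definition}

\begin{theorem}\label{thm}
Suppose that $\U$ is not supercritical unrooted. Then there is $\kappa>0$, depending only
on $\U$, such that for all $n\ge0$, $\Lambda\subsetneq\Z^d$ and $\eta\in V(n,\Lambda)$,
each zero of $\eta$ lies within $\ell^\infty$-distance $\kappa(2^n-1)$ of $\Lambda^c$.

In particular, if $N\ge\lfloor\kappa(2^n-1)\rfloor$, then $\eta_0=1$ for all
$\eta\in V(n,\{-N,\dots,N\}^d)$.
\end{theorem}

The second assertion follows from the first because the origin is at distance $N+1$ from
the complement of the box. Since $n2^n\ge2^n-1$ for all $n\ge0$, we may take
$N=\lfloor\kappa n2^n\rfloor$, which gives theorem 4 of \cite{Mar}.

\begin{remark}
For the $d$-dimensional East model, $\U=\{\{-e_1\},\dots,\{-e_d\}\}$, the proof applied
to the stable directions $-e_1,\dots,-e_d$ gives $\kappa=1$. The origin is thus out of
reach when $N\ge2^n-1$. This is exact, since the strategy of \cite{CDG}, played along an
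axis, reaches it when $N\le2^n-2$.
\end{remark}

\section{The one-dimensional case}\label{sec_dim1}

Let $d=1$. By symmetry we may assume that the direction $1$ is stable, so that every rule
contains a positive integer. Call the flip of $x\in\Lambda$ a \emph{$\rho$-flip} if there
is a zero in $(x,x+\rho]$, the sites of $\Lambda^c$ counting as zeroes. For some $r$
depending only on $\U$, all legal flips are $r$-flips. Let $L(n,\rho)$ be the supremum of
the distances from $\Lambda^c$ at which a zero can be placed by $\rho$-flips, starting
from $1_\Lambda$ and with at most $n$ zeroes in $\Lambda$; we set $L(0,\rho)=0$.

Let $n\ge1$, and take a shortest path of this kind to a given configuration with fewer
than $n$ zeroes. Whenever the path holds $n$ zeroes, it has just created a zero $y$ and
is about to erase a zero $x\ne y$. At that time, each of $x$ and $y$ has a zero within
distance $\rho$ on its right. For the larger of the two, this zero is neither $x$ nor
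$y$. Hence each of them has a zero \emph{other than $x$ and $y$} within distance $2\rho$
on its right, and with $2\rho$-flips we can erase $x$ first and create $y$ afterwards.
Doing this at all such times, we get a path of $2\rho$-flips with at most $n-1$ zeroes.
As a reachable configuration with $n$ zeroes is one $\rho$-flip away from one with $n-1$
zeroes, we obtain
\[
 L(n,\rho)\le L(n-1,2\rho)+\rho,\qquad\text{hence}\qquad L(n,r)\le(2^n-1)r.
\]

In higher dimension, $x$ and $y$ may be tied in a stable direction, so there is no
``larger of the two''. We will supply one by merging them into their coordinatewise
maximum.

\section{The general case}\label{sec_general}

Choose stable directions $u_1,\dots,u_d$ that form a basis of $\R^d$, and use
$x_i=\langle x,u_i\rangle$ as the coordinates of $x\in\R^d$. Set $\|x\|=\max_i|x_i|$, and
let $x\vee y$ be the point with coordinates $\max(x_i,y_i)$. The operation $\vee$ is
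commutative and associative, and
\begin{equation}\label{eq_join}
 \|(x\vee y)-y\|\le\|x-y\|.
\end{equation}
Let $r$ be the largest diameter, for this norm, of the sets $X\cup\{0\}$ with $X\in\U$.
The \emph{depth} of $x\in\R^d$ is $h(x)=\min_{s\in\Lambda^c}\|x-s\|$; it satisfies
$h(x)\le h(y)+\|x-y\|$.

We work with finite multisets of points of $\R^d$, whose elements we call
\emph{particles}. They are counted with multiplicity.

\begin{definition}
Let $\rho>0$. A \emph{$\rho$-reduction} is one of the following operations:
\begin{itemize}
 \item \emph{merging} two particles $x,y$ with $\|x-y\|\le\rho$ into one particle
 $x\vee y$;
 \item \emph{deleting} a particle $x$ with $h(x)\le\rho$.
\end{itemize}
We write $A\to_\rho B$ if a $\rho$-reduction turns $A$ into $B$; then $|B|=|A|-1$. A
\emph{$\rho$-path} is a finite sequence of multisets in which each step is a
$\rho$-reduction or the reverse of one. We let $W(n,\rho)$ be the set of multisets joined
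to $\varnothing$ by a $\rho$-path whose terms all have at most $n$ particles.
\end{definition}

We need two lemmas. The first says that these paths simulate legal moves, and the second
will let us bypass their peaks.

\begin{lemma}\label{lem_simulation}
If $\eta\in V(n,\Lambda)$, then $Z(\eta)\in W(n,r)$.
\end{lemma}

\begin{lemma}\label{lem_diamond}
If $A\to_\rho B$ and $A\to_\rho C$ with $B\ne C$, then there is $D$ such that
$B\to_{2\rho}D$ and $C\to_{2\rho}D$.
\end{lemma}

Let us deduce the theorem before checking the lemmas.

\begin{proof}[Proof of theorem \ref{thm}]
We prove by induction on $n$ the statement
\[
 \mathcal H_n:\quad\text{for all $\rho>0$ and $A\in W(n,\rho)$, the particles of $A$
 have depth at most $(2^n-1)\rho$.}
\]
By lemma \ref{lem_simulation}, this gives the theorem with $\kappa=cr$, where $c$ is such
that the usual $\ell^\infty$-norm is at most $c\|\cdot\|$.

\emph{Case $n=0$.} There is no particle.

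\emph{Induction.} Let $n\ge1$ and assume $\mathcal H_{n-1}$. Let $A\in W(n,\rho)$, and
let $\varnothing=A^0,\dots,A^m=A$ be a shortest $\rho$-path with at most $n$ particles.

Suppose first that $|A|<n$. If $|A^j|=n$, then $0<j<m$, and both $A^{j-1}$ and $A^{j+1}$
are obtained from $A^j$ by a $\rho$-reduction. They are distinct because the path is
shortest. We replace $A^j$ by the multiset $D$ of lemma \ref{lem_diamond}, which has
$n-2$ particles (see figure \ref{fig}). No two consecutive terms have $n$ particles, so
all these replacements can be made at once, and they produce a $2\rho$-path with at most
$n-1$ particles. Thus $A\in W(n-1,2\rho)$, and by $\mathcal H_{n-1}$ its particles have
depth at most $(2^{n-1}-1)2\rho=(2^n-2)\rho$.

Suppose now that $|A|=n$. Then $A\to_\rho A^{m-1}$, and the previous case applies to
$A^{m-1}$. Each particle of $A$ either is deleted, and so has depth at most $\rho$, or
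lies within distance $\rho$ of a particle of $A^{m-1}$, by \eqref{eq_join}. In both cases
its depth is at most $(2^n-2)\rho+\rho=(2^n-1)\rho$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
 \node (A) at (0,1.2) {$A^j$};
 \node (B) at (-1.9,0) {$A^{j-1}$};
 \node (C) at (1.9,0) {$A^{j+1}$};
 \node (D) at (0,-1.2) {$D$};
 \draw[->] (A)--(B) node[midway,above left]{$\rho$};
 \draw[->] (A)--(C) node[midway,above right]{$\rho$};
 \draw[->,dashed] (B)--(D) node[midway,below left]{$2\rho$};
 \draw[->,dashed] (C)--(D) node[midway,below right]{$2\rho$};
 \node[right] at (3.4,1.2) {$n$ particles};
 \node[right] at (3.4,0) {$n-1$ particles};
 \node[right] at (3.4,-1.2) {$n-2$ particles};
\end{tikzpicture}
\caption{The new path goes through $D$ instead of $A^j$.}
\label{fig}
\end{figure}

\begin{proof}[Proof of lemma \ref{lem_simulation}]
Consider a legal flip of a site $s$, in either direction, between configurations with
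sets of zeroes $A$ and $A\cup\{s\}$, where $s\notin A$. It suffices to bring $A$ and
$A\cup\{s\}$ to a common multiset by $r$-reductions, since this joins them by an $r$-path
with at most $|A\cup\{s\}|$ particles. As the flip is legal and no rule contains $0$,
there is $X\in\U$ with $s+X\subset A\cup\Lambda^c$.

\emph{Case $s+X\not\subset A$.} Then $s+X$ meets $\Lambda^c$, so $h(s)\le r$ and we can
delete $s$.

\emph{Case $s+X\subset A$.} In our coordinates, $\{s\}\cup(s+X)$ lies in a cube of side
$r$. This cube is closed under $\vee$, so particles in it can be merged one after another
by $r$-reductions. In $A$, we merge the particles of $s+X$ into the single particle
$p=\bigvee_{x\in X}(s+x)$. In $A\cup\{s\}$, we do the same and then merge $p$ with $s$.
Since each $u_i$ is stable, $p_i\ge s_i$ for all $i$. Hence $p\vee s=p$, and the two
results coincide.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem_diamond}]
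Label the particles of $A$. Each of the two reductions acts on a set of one or two
particles, and these sets differ because $B\ne C$. If they are disjoint, the reductions
commute, and we obtain $D$ by performing both. Otherwise, up to exchanging $B$ and $C$,
there are two cases.

\emph{Case 1: $B$ is obtained by merging $x,y$, and $C$ by merging $y,z$.}
By \eqref{eq_join}, the four points $x\vee y$, $z$, $x$ and $y\vee z$ are within distance
$\rho$ of $y$, hence within $2\rho$ of each other. We merge $x\vee y$ with $z$ in $B$,
and $x$ with $y\vee z$ in $C$. Both give $A$ with $x,y,z$ replaced by $x\vee y\vee z$.

\emph{Case 2: $B$ is obtained by merging $x,y$, and $C$ by deleting $y$.}
The points $x\vee y$ and $x$ are within distance $\rho$ of $y$, and $h(y)\le\rho$, so
they have depth at most $2\rho$. We delete $x\vee y$ from $B$, and $x$ from $C$. Both
give $A$ with $x$ and $y$ removed.
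\end{proof}

\end{document}
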